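\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{definition*}{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bp}{\mathbf B_+}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
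\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[An integral product formula and rigidity]{An integral product formula for volumes of divisors\\ and rigidity in the equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the product formula of Choi--Jung--Park--Won to a two-sided integral formula, and we determine when the lower bound is attained. For an arbitrary divisor with weakly positive reflexive direct images, we deduce that the product formula is an equality exactly when the relative section ring is flat away from the augmented base locus of the divisor on the base. For big divisors, equality therefore forces the fibration to be birationally isotrivial.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be an \emph{algebraic fiber space}, that is, a surjective morphism of smooth complex projective varieties with connected fibers. Let $d=\dim Y\geq 1$, and let $F$ be a very general fiber. The \emph{Iitaka volume} of a $\Q$-divisor $L$ with $\kappa(L)\geq 0$ is
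$$
\Ivol(L):=\lim_{m\to\infty}\frac{h^0(mL)}{m^{\kappa(L)}/\kappa(L)!}.
$$
It is the usual volume when $L$ is big. Here and below, limits are taken over sufficiently divisible $m$.

Extending Kawamata's formula for canonical divisors \cite{K}, Choi, Jung, Park and Won \cite[Theorem 1.1]{CJPW} showed that
\begin{equation}\label{old}
\frac{\vol_X(D)}{\dim X!}\geq \frac{\vol_Y(D_Y)}{\dim Y!}\cdot\frac{\vol^+_{X|F}(R)}{\dim F!}
\end{equation}
whenever $D\sim_\Q f^*D_Y+R$ with $D,D_Y$ big and $R$ effective. Here $\vol^+_{X|F}$ is the augmented restricted volume. The second part of their theorem replaces it by $\vol_F(R|_F)$ when the sheaves $f_*\cO_X(mR)$ are weakly positive. In this paper we improve the inequality and settle the equality case of both parts.

Fix a big divisor $D_Y$ on $Y$. We measure slopes of sheaves on $Y$ against the movable curve class $\gamma:=\langle D_Y^{d-1}\rangle$, the positive intersection product. Let $D$ be a divisor on $X$ with $r:=\kappa(D|_F)\geq0$. Put $\mc E_m:=f_*\cO_X(mD)$, and let $\mc E_m^t\subseteq \mc E_m$ be the part of the Harder--Narasimhan filtration with slopes at least $mt\vol_Y(D_Y)$. For $t\in \Q$, define
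$$
\varphi(t):=\lim_{m\to\infty}\frac{\dim\im\big[H^0(X,m(D-tf^*D_Y))\to H^0(F,mD|_F)\big]}{m^r/r!},
\qquad
\psi(t):=\lim_{m\to\infty}\frac{\rank \mc E_m^t}{m^r/r!}.
$$
These functions are nonincreasing, and we extend them monotonically to $\R$. If $D$ is big, then $\varphi(t)=\vol_{X|F}(D-tf^*D_Y)$. Our first result needs no positivity of direct images.

\begin{theorem}\label{main1}
Assume that $\kappa(D-\eps f^*D_Y)\geq0$ for some $\eps>0$, as is the case when $D$ is big. Then $\kappa(D)=d+r$ and
$$
\frac{\vol_Y(D_Y)}{(d-1)!\,r!}\int_0^\infty t^{d-1}\varphi(t)\dd t
\;\leq\;\frac{\Ivol(D)}{(d+r)!}\;\leq\;
\frac{\vol_Y(D_Y)}{(d-1)!\,r!}\int_0^\infty t^{d-1}\psi(t)\dd t.
$$
The first inequality is an equality if and only if $\varphi=\psi$ almost everywhere on $(0,\infty)$.
\end{theorem}

In the setting of (\ref{old}), monotonicity and continuity of restricted volumes give $\varphi(t)\geq\vol^+_{X|F}(R)$ for $0<t<1$. So (\ref{old}) follows by discarding the range $t>1$. It is an equality if and only if $\psi=\vol^+_{X|F}(R)$ on $(0,1)$ and $\psi=0$ on $(1,\infty)$. In Example \ref{ex-sharp} both bounds of Theorem \ref{main1} are attained, while the right side of (\ref{old}) is zero.

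Under weak positivity, the equality case has a geometric description.

\begin{definition*}
A torsion-free sheaf $\mc F$ on $Y$ is \emph{weakly positive} if there is a dense open set over which, for every ample Cartier divisor $H$ and every integer $a>0$, the sheaf $\hat S^{ak}\mc F\otimes\cO_Y(kH)$ is generated by global sections for some $k>0$. Here $\hat S$ is the reflexive symmetric power.

A graded algebra $\bigoplus_m \mc R_m$ on a smooth variety is \emph{flat} if each $\mc R_m$ is a vector bundle with a flat holomorphic connection and the multiplication maps are horizontal. Equivalently, it comes from an action of the fundamental group on a fixed graded ring.
\end{definition*}

Let $Z$ be the union of the divisorial components of the augmented base locus $\bp(D_Y)$, and let $U:=Y\setminus Z$. Our second result concerns the second part of \cite[Theorem 1.1]{CJPW}.

\begin{theorem}\label{main2}
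Let $D\sim_\Q f^*D_Y+R$ with $D_Y$ big and $r=\kappa(R|_F)\geq0$. Assume that $\mc R_m:=f_*\cO_X(mR)$ is reflexive and weakly positive for all sufficiently divisible $m$. Then $\kappa(D)=d+r$ and
\begin{equation}\label{prod}
\frac{\Ivol(D)}{(d+r)!}\geq\frac{\vol_Y(D_Y)}{d!}\cdot\frac{\Ivol(R|_F)}{r!}.
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}
\item Equality holds in \eqref{prod}.
\item The Okounkov bodies satisfy $\Delta_{X_\bullet}(D)=\Delta_{Y_\bullet}(D_Y)\times\Delta_{F_\bullet}(R|_F)$ for one, or equivalently every, fiber-type admissible flag through $F$.
\item For all sufficiently divisible $m$, the class $c_1(\mc R_m)$ is numerically equivalent to an $\R$-divisor supported on $Z$.
\item For some $m_0>0$, the algebra $\bigoplus_{m\geq 0}\mc R_{mm_0}|_U$ is flat.
\end{enumerate}
If these conditions hold and $D$ is big, then $f$ is birationally isotrivial.
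\end{theorem}

The new content of Theorem \ref{main2} is the equality case. The inclusion of Okounkov bodies behind (\ref{prod}) is essentially that of \cite{CJPW} and, for non-big $R|_F$, of Choi--Park \cite[Theorem 1.3]{CP}. Reflexivity is automatic if $f$ is equidimensional, and it can always be achieved by adding an effective $f$-exceptional divisor to $R$ \cite[III.5.10]{N}. It is not assumed in \cite{CJPW}, but (\ref{prod}) fails without it (Example \ref{ex-refl}).

For $D=K_X$ with fibers of general type, Kawamata expected that equality implies birational isotriviality. This was proved in \cite{CJPW} and extended in \cite[Theorem 1.1]{CP}, using the theorems of Koll\'ar and Viehweg on the variation. On the basis of an elliptic K3 surface, it is suggested in \cite{CJPW} that the phenomenon is special to canonical divisors. Theorem \ref{main2} shows that it holds for all big divisors satisfying the hypotheses, whatever the Kodaira dimension of the fibers. The direct images in the K3 example are in fact not weakly positive (Example \ref{ex-k3}). Isotriviality alone does not imply equality, even for $K_X$ (Example \ref{ex-iso}), so the converse stated in \cite{CJPW} has to be replaced by a condition such as (4).

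We also obtain a logarithmic version. Write $A_{Y,B_Y}(v)$ for the log discrepancy of a divisorial valuation $v$, extended homogeneously to its multiples.

\begin{corollary}\label{log}
Let $(X,B)$ be log canonical, and let $B_Y$ be a divisor on $Y$. Assume that $K_Y+B_Y$ and $K_F+B|_F$ are big, and that
\begin{equation}\label{compat}
A_{X,B}(\ord_P)\leq A_{Y,B_Y}\big(\ord_P|_{\C(Y)}\big)\quad\text{for every $f$-vertical prime divisor $P\subset X$.}
\end{equation}
Then
$$
\frac{\vol_X(K_X+B)}{\dim X!}\geq\frac{\vol_Y(K_Y+B_Y)}{\dim Y!}\cdot\frac{\vol_F(K_F+B|_F)}{\dim F!},
$$
and equality implies that $f$ is birationally isotrivial.
\end{corollary}

Condition (\ref{compat}) holds if $B_Y=0$. It also holds if $B$ and $B_Y$ are reduced simple normal crossing divisors with $\operatorname{Supp}f^*B_Y\subseteq B$. Thus the logarithmic inequality discussed in the introduction of \cite{CJPW} is true for reduced boundaries. The counterexample given there has fractional coefficients.

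We prove Theorem \ref{main1} by slicing the Okounkov body for a fiber-type flag of \cite{CJPW} over the Okounkov body of the fiber. The size of a slice is bounded below by a concave function of the kind introduced by Boucksom--Chen \cite{BC}. The use of Harder--Narasimhan filtrations to compute volumes goes back to work over curves; see \cite{Ch}. In the equality case we compare a lattice point count with Siu's inequality, which is applied in the manner of Yuan \cite{Y}.

For Theorem \ref{main2} we need in addition that a weakly positive reflexive sheaf of $\gamma$-degree zero is flat on $U$. This is known when $Z=\emptyset$; see \cite{HIM,W}. Related criteria are given in \cite{CDM} for singular spaces, and in \cite{J} for nef and big classes under a hypothesis on $c_2$. We include a proof of the statement we need. The passage from flat direct images to local triviality follows Cao \cite{Cao}.

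Section \ref{prelim} collects the background material. Section \ref{proofs} contains the proofs of the results above. The examples in Section \ref{examples} show that the hypotheses are needed, and that the excess in (\ref{prod}) has no positive lower bound in terms of first Chern classes.

\section{Preliminaries}\label{prelim}

Divisors are $\Q$-divisors unless we say otherwise. We keep the notation $D_Y,\gamma,Z,U$ of the introduction. We write $Z=Z_1+\dots+Z_l$ and $v_Y:=\vol_Y(D_Y)$, and $H$ denotes a very ample divisor on $Y$.

\subsection{Okounkov bodies}
Let $W_\bullet$ be a nonzero graded linear series on a projective variety, and let $\nu$ be the valuation of an admissible flag. Then $\nu$ takes exactly $\dim W_m$ values on $W_m\setminus\{0\}$. The \emph{Okounkov body} $\Delta(W_\bullet)$ is the closed convex hull of the points $\nu(u)/m$ with $0\neq u\in W_m$. The \emph{lattice} of $W_\bullet$ is generated by the differences $\nu(u)-\nu(u')$ with $u,u'$ of the same degree. We use it to normalize the volume on the affine span of $\Delta(W_\bullet)$.

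\begin{theorem}[{\cite[\S1]{KK}; see also \cite{LM}}]\label{kk}
Let $\kappa=\dim\Delta(W_\bullet)$. Then
$$
\vol\Delta(W_\bullet)=\lim_{m\to\infty}\frac{\dim W_m}{m^\kappa}=\lim_{m\to\infty}\lim_{k\to\infty}\frac{\dim\im[S^kW_m\to W_{km}]}{(km)^\kappa}.
$$
\end{theorem}

Let $F=f^{-1}(y)$, let $Y_\bullet$ be an admissible flag ending at $y$, and let $F_\bullet$ be an admissible flag on $F$. The \emph{fiber-type flag} $X_\bullet$ consists of the components of the $f^{-1}(Y_i)$ containing $F$, followed by the $F_j$. Since $y$ is very general, $\mc E_m$ is locally free at $y$ with fiber $H^0(F,mD|_F)$. Expand a section of $\mc E_m$ in local coordinates $z$ adapted to $Y_\bullet$. If its lexicographically first term is $z^bu$ with $0\neq u\in H^0(F,mD|_F)$, then its value under $\nu_{X_\bullet}$ is
\begin{equation}\label{leading}
(b,\nu_{F_\bullet}(u)).
\end{equation}

\subsection{The class $\gamma$}
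We use the following facts from \cite{BFJ}.
\begin{enumerate}
\item[(P1)] Let $\sigma_j\colon Y_j\to Y$ resolve $|j!D_Y|$, with moving part $j!A_j$. Then $A_j^d\to v_Y$ and $\sigma_{j*}A_j^{d-1}\to\gamma$. The class $\gamma$ depends continuously on $D_Y$, and $D_Y\cdot\gamma=v_Y$. If $A$ is nef on a model $\sigma\colon Y'\to Y$ and $\sigma^*D_Y-A$ is effective, then $A^{d-1}\cdot\sigma^*H\leq\gamma\cdot H$.
\item[(P2)] For a prime divisor $\Gamma$ we have $\gamma\cdot\Gamma=\vol_{Y|\Gamma}(D_Y)$. This vanishes if and only if $\Gamma\subseteq\bp(D_Y)$.
\item[(P3)] On a smooth birational model $\sigma\colon Y'\to Y$, the class $\langle(\sigma^*D_Y)^{d-1}\rangle$ pushes forward to $\gamma$ and vanishes on exceptional divisors. We denote it again by $\gamma$.
\end{enumerate}

\begin{lemma}\label{neg}
\textup{(a)} A pseudoeffective class $\zeta$ with $\zeta\cdot\gamma=0$ is numerically equivalent to an effective $\R$-divisor supported on $Z$.

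\textup{(b)} There is a constant $C\geq1$ with the following property. Let $P=\sum b_iZ_i$ with $b_i\in\R$, and let $\eps>0$. If, for each $i$, the class of $P+\eps H$ contains an effective $\R$-divisor not containing $Z_i$, then $|b_i|\leq C\eps$ for all $i$.
\end{lemma}

\begin{proof}
(a) Choose a rational $c>0$ with $D_Y-cH$ big. Then $A_j-c\sigma_j^*H$ is pseudoeffective for $j\gg0$. Let $|M|$ have no fixed component. We may assume that $\sigma_j$ resolves it, with free part $M_j$. Then
$$
\sigma_j^*M\cdot A_j^{d-1}\geq M_j\cdot A_j^{d-1}\geq c^{d-1}M\cdot H^{d-1}.
$$
Hence $M\cdot\gamma\geq c^{d-1}M\cdot H^{d-1}$ on the closed cone of movable divisors. In the divisorial Zariski decomposition $\zeta=P_\sigma(\zeta)+N_\sigma(\zeta)$ of \cite[III.1]{N} we therefore have $P_\sigma(\zeta)\equiv0$. By (P2), $N_\sigma(\zeta)$ is supported on $Z$.

(b) By the proof of (a), an effective divisor supported on $Z$ is its own negative part. So the classes of the $Z_i$ are linearly independent. If (b) fails, then rescaling and passing to a limit gives a nonzero pseudoeffective $P=\sum b_iZ_i$. The coefficients of $N_\sigma$ are lower semicontinuous \cite[III.1.7]{N}, so $N_\sigma(P)$ contains no $Z_i$. Since $P\cdot\gamma=0$, the proof of (a) gives $P\equiv0$, a contradiction.
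\end{proof}

\begin{lemma}\label{outer}
For every $\eps>0$, there are a smooth birational model $\sigma\colon Y'\to Y$ and an ample divisor $L$ on $Y'$ such that $L^d\geq v_Y$, the class $\beta:=L^{d-1}-\gamma$ is nonnegative on effective divisors, and $\beta\cdot\sigma^*H<\eps$.
\end{lemma}

\begin{proof}
We may assume that $D_Y$ is Cartier. Put $\mc J_k=\mc J(\|kD_Y\|)$. By \cite[\S11.2]{Laz}, there is a very ample $A$ such that $\mc J_k(kD_Y+A)$ is globally generated for all $k$, and the base ideal of $|jkD_Y|$ is contained in $\mc J_k^j$. Let $\sigma$ resolve $\mc J_k$, with $\mc J_k\cO_{Y'}=\cO_{Y'}(-E)$. Then $L_0:=\sigma^*(D_Y+A/k)-E/k$ is nef.

Every section of $jk\sigma^*D_Y$ vanishes along $jE$. Therefore $v_Y\leq L_0^d$, and $\vol_{Y'|\Gamma}(\sigma^*D_Y)\leq L_0^{d-1}\cdot\Gamma$ for every prime divisor $\Gamma$; the left side is zero if $\Gamma\subseteq E$. Also $L_0^{d-1}\cdot\sigma^*H\leq\langle(D_Y+A/k)^{d-1}\rangle\cdot H$, which tends to $\gamma\cdot H$. Take $k$ large and add a small ample divisor to $L_0$.
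\end{proof}

\subsection{Slopes}
Harder--Narasimhan filtrations with respect to $\gamma$ exist, and tensor products of $\gamma$-semistable sheaves are $\gamma$-semistable modulo torsion \cite{GKP}. It follows that
\begin{equation}\label{mult}
\mc E_m^t\cdot\mc E_{m'}^{t'}\subseteq\mc E_{m+m'}^{(mt+m't')/(m+m')}.
\end{equation}
So the limits defining $\varphi$ and $\psi$ exist by Theorem \ref{kk}. The subsheaf of $\mc E_m(-mtD_Y)$ generated by global sections has nonnegative slopes, and $D_Y\cdot\gamma=v_Y$. Hence $\varphi\leq\psi$.

We need Langer's form of the Le Potier--Simpson estimate.

\begin{theorem}[{\cite[Theorem 3.3]{L}}]\label{langer}
Let $L$ be very ample on a smooth projective variety of dimension $d$. Let $\mc G$ be a torsion-free sheaf of rank $\rho$ which is semistable of slope $\mu\geq0$ with respect to $L^{d-1}$. Then
$$
h^0(\mc G)\leq\frac{\rho L^d}{d!}\Big(\frac{\mu}{L^d}+\log(\rho+1)+d\Big)^d.
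$$
\end{theorem}

\begin{lemma}\label{embed}
If $D$ is Cartier, there is an integer $c$ such that every $\mc E_m$ with $m\geq1$ embeds in a direct sum of copies of $\cO_Y(cmH)$.
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq X$ be a general linear section of dimension $d$ in a fixed projective embedding, and let $g=f|_\Sigma$. As $g^*H$ is big, $h^0(\Sigma,c'g^*H-D|_\Sigma)\neq0$ for some $c'$. Also $g_*\cO_\Sigma$ embeds in a sum of copies of $\cO_Y(c''H)$ for some $c''\geq 0$. By spreading out from the generic linear section, the same $c',c''$ work for all general $\Sigma$. These $\Sigma$ are dense in $X$, so $\mc E_m$ embeds in a finite sum of sheaves $g_*\cO_\Sigma(mD)$. Take $c=c'+c''$.
\end{proof}

A vector bundle is \emph{numerically flat} if it and its dual are nef.

\begin{theorem}[{\cite[Theorem 2 and \S3]{S}, \cite[Theorem 1.18]{DPS}}]\label{simpson}
On a smooth projective variety of dimension $d\geq2$ with an ample divisor $L$, an $L$-semistable reflexive sheaf with $c_1\equiv0$ and $c_2\cdot L^{d-2}=0$ is a numerically flat vector bundle. In every dimension, numerically flat bundles carry canonical flat holomorphic connections. These are compatible with pullbacks and tensor products, and all homomorphisms are horizontal for them.
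\end{theorem}

\section{Proofs of main results}\label{proofs}

\subsection{The integral formula}
In this subsection $D$ is as in Theorem \ref{main1}. After multiplying $D$ and $D_Y$ by the same integer, we may assume that both are Cartier and have sections. Fix a fiber-type flag. Since $y$ is very general, we may impose countably many open conditions on it. In particular, each of the countably many divisors used below that has a section has one not vanishing on $F$.

Put $\Delta_Y:=\Delta_{Y_\bullet}(D_Y)$, which contains $0$. For $t\in\Q$, let $\Delta_t$ be the Okounkov body on $F$ of the restricted linear series of $D-tf^*D_Y$. It is nonempty for $t<\tau$ and empty for $t>\tau$, where
$$
\tau:=\sup\{t\mid\kappa(D-tf^*D_Y)\geq0\}\in(0,\infty).
$$
Multiplication of sections shows that $\Delta_t$ decreases with $t$, that $\theta\Delta_t+(1-\theta)\Delta_{t'}\subseteq\Delta_{\theta t+(1-\theta)t'}$ for rational $\theta\in(0,1)$, and that
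\begin{equation}\label{incl}
\Delta_{X_\bullet}(D+sf^*D_Y)\supseteq (s+t)\Delta_Y\times\Delta_t\qquad(s,t\in\Q,\ s+t\geq0).
\end{equation}
Thus
$$
\Phi(x):=\sup\{t\mid x\in\Delta_t\}\in[-\infty,\tau]
$$
is concave and upper semicontinuous. Put $\Phi_+=\max(\Phi,0)$.

\begin{lemma}\label{lattice}
Let $\Lambda$ be the lattice of the complete series of $D|_F$. For $t<\tau$, the restricted series of $D-tf^*D_Y$ has lattice $\Lambda$. The complete series of $D$ has lattice $\Z^d\times\Lambda$.
\end{lemma}

\begin{proof}
The lattices are contained in the stated ones, by (\ref{leading}). Any two sections of $mD|_F$ extend to sections of $mD+jf^*H$ for $j\gg0$. If $t<\tau$ and $k$ is large and divisible, then $k(D-tf^*D_Y)-mD-jf^*H$ has a section not vanishing on $F$. Multiplying by it proves the first claim. For $t=0$ it shows that the lattice of $D$ contains $0\times\Lambda$. The same argument with two sections of $jf^*H$ shows that it contains $\Z^d\times0$.
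\end{proof}

It follows that $\kappa(D)=d+r$. With volumes normalized by these lattices, Theorem \ref{kk} gives $\vol\Delta_t=\varphi(t)/r!$ for rational $t\neq\tau$, and $\vol\Delta_{X_\bullet}(D)=\Ivol(D)/(d+r)!$. By (\ref{incl}), the body $\Delta_{X_\bullet}(D)$ contains the $(d+r)$-dimensional convex body
$$
\Omega:=\{(u,x)\mid \Phi(x)\geq0,\ u\in\Phi(x)\Delta_Y\},
$$
and
\begin{equation}\label{volomega}
\vol\Omega=\frac{v_Y}{d!}\int\Phi_+^d=\frac{v_Y}{(d-1)!\,r!}\int_0^\infty t^{d-1}\varphi(t)\dd t.
\end{equation}
The next lemma shows that equality for $D$ controls all the divisors $D+sf^*D_Y$.

\begin{lemma}\label{propagate}
Suppose that $\Delta_{X_\bullet}(D)=\Omega$. Let $s>0$, and let $m(u,x)$ be the value of a nonzero section of $m(D+sf^*D_Y)$. Then $u\in(s+\Phi_+(x))\Delta_Y$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear form on $\R^d$, and let $h=\max_{\Delta_Y}\ell$. We must show that $\ell(u)\leq h(s+\Phi_+(x))$.

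First let $(u,x)$ be any point of $\Delta_{X_\bullet}(D+sf^*D_Y)$ with $\Phi(x)>0$. Choose a rational $s'$ with $0<s'<\Phi(x)$. By (\ref{incl}), there is a point $(u',x)\in\Delta_{X_\bullet}(D-s'f^*D_Y)$ with $\ell(u')=h(\Phi(x)-s')$. The point $\big(\frac{s'u+su'}{s+s'},x\big)$ lies in $\Delta_{X_\bullet}(D)=\Omega$. Hence $s'\ell(u)+s\ell(u')\leq(s+s')h\Phi(x)$, which is the desired inequality.

Now let $(u,x)$ be as in the statement, with $\Phi(x)\leq0$. By (\ref{leading}), $mx$ is the value of a section of $mD|_F$. That section extends to $X$ after a twist by a large multiple of $f^*D_Y$, so $\Phi(x)>-\infty$. Choose $x_0$ with $\Phi(x_0)>0$, and put $x_\theta=\theta x+(1-\theta)x_0$. The function $\theta\mapsto\Phi(x_\theta)$ is finite, concave and upper semicontinuous on $[0,1]$, hence continuous. Let $\theta_0\in(0,1]$ be its first zero.

For rational $\theta\in(0,\theta_0)$ we have $(\theta u,x_\theta)\in\Delta_{X_\bullet}(D+\theta sf^*D_Y)$, because $(0,x_0)\in\Delta_{X_\bullet}(D)$. The first case gives $\theta\ell(u)\leq h(\theta s+\Phi(x_\theta))$. Letting $\theta\to\theta_0$, we get $\ell(u)\leq hs$.
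\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The lower bound follows from $\Omega\subseteq\Delta_{X_\bullet}(D)$ and (\ref{volomega}).

\smallskip
\noindent\emph{The upper bound.}
Take $\sigma,L,\beta$ as in Lemma \ref{outer} and $c$ as in Lemma \ref{embed}. Let $\mc E'$ be $\sigma^*\mc E_m$ modulo torsion. It embeds in a sum of copies of $\sigma^*\cO_Y(cmH)$. So for every subsheaf $\mc G\subseteq\mc E'$ the class $cm(\rank\mc G)\sigma^*H-c_1(\mc G)$ is effective, and
$$
c_1(\mc G)\cdot L^{d-1}\leq c_1(\mc G)\cdot\gamma+c\eps m\rank\mc G.
$$
Let $\mu_1\geq\mu_2\geq\cdots$ and $\mu'_1\geq\mu'_2\geq\cdots$ be the Harder--Narasimhan slopes of $\mc E'$ for $\gamma$ and for $L^{d-1}$, repeated according to rank. By (P3), the $\mu_i$ are also the slopes of $\mc E_m$. Comparing the two Harder--Narasimhan polygons gives
$\sum_{i\leq j}\mu_i'\leq\sum_{i\leq j}(\mu_i+c\eps m)$ for all $j$. The function $x\mapsto x_+^d$ is convex and nondecreasing, so weak majorization gives
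$$
\sum_i(\mu_i')_+^d\leq\sum_i(\mu_i+c\eps m)_+^d.
$$
We have $\mu_i\leq cmH\cdot\gamma$ and $\rank\mc E_m=O(m^r)$. Apply Theorem \ref{langer}, for a very ample multiple of $L$, to the $L$-semistable factors of $\mc E'$. Since $L^d\geq v_Y$, we obtain
$$
h^0(X,mD)\leq h^0(\mc E')\leq\frac1{d!\,v_Y^{d-1}}\sum_i(\mu_i+c\eps m)_+^d+o(m^{d+r}).
$$
Finally,
$$
\sum_i(\mu_i)_+^d=d\,(mv_Y)^d\int_0^\infty t^{d-1}\rank\mc E_m^t\dd t.
$$
Divide by $m^{d+r}$, let $m\to\infty$ using bounded convergence, and then let $\eps\to0$. This proves the upper bound. In particular, both inequalities are equalities if $\varphi=\psi$ almost everywhere.

\smallskip
\noindent\emph{The equality case.}
Suppose that the lower bound is attained, so that $\Delta_{X_\bullet}(D)=\Omega$. Fix rational numbers $0=t_0<t_1<\dots<t_p$ and $0<\eps<\psi(0)$, and put
$$
\Psi:=\sum_{i=1}^p(t_i-t_{i-1})(\psi(t_i)-\eps).
$$
Since $\varphi\leq\psi$, it suffices to prove that $\Psi\leq\int_0^\infty\varphi$.

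By Theorem \ref{kk}, we can fix $m$ such that the images $\mc A_k^i$ of $S^k\mc E_m^{t_i}\to\mc E_{km}$ satisfy
$$
\rank\mc A^i_k\geq(\psi(t_i)-\eps)(km)^r/r!\qquad(0\leq i\leq p,\ k\gg0).
$$
All slopes of $\mc A_k^i$ are at least $kmt_iv_Y$. The filtration $\mc A_k^0\supseteq\dots\supseteq\mc A_k^p$ therefore gives
\begin{equation}\label{degree}
c_1(\mc A_k^0)\cdot\gamma\geq kmv_Y\sum_{i=1}^p(t_i-t_{i-1})\rank\mc A_k^i\geq \frac{(km)^{r+1}}{r!}v_Y\Psi.
\end{equation}

Take a smooth birational model $Y'\to Y$ on which the pullback $\mc G$ of $\mc E_m^0$, modulo torsion, is locally free. Let $W\subseteq\P(\mc G)$ be the closure of the image of $X$, with projection $g\colon W\to Y'$ and tautological class $\xi$. The general fiber of $g$ has dimension $r$; let $w$ be its degree. Put $\lambda=g_*(\xi^{r+1})$. For $k\gg0$, the sheaf $g_*\cO_W(k\xi)$ agrees with $\mc A_k^0$ in codimension one on $Y$. By Grothendieck--Riemann--Roch, its first Chern class is $k^{r+1}\lambda/(r+1)!+O(k^r)$. So (P3) and (\ref{degree}) give
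\begin{equation}\label{lambda}
\lambda\cdot\gamma\geq(r+1)m^{r+1}v_Y\Psi.
\end{equation}

We now estimate $\vol_W(\xi+sD_Y)$ for large integers $s$ in two ways, omitting pullbacks from the notation. Put $e=d+r$. Choose $H'$ ample on $Y'$ with $\xi+H'$ nef, and take $A_j$ as in (P1) on models dominating $Y'$. Siu's inequality \cite[Example 2.2.33]{Laz}, on a model of $W$, gives
\begin{align*}
\vol_W(\xi+sD_Y)&\geq(\xi+H'+sA_j)^e-e(\xi+H'+sA_j)^{e-1}\cdot H'\\
&=\binom edwA_j^d\,s^d+\binom e{d-1}(\lambda\cdot A_j^{d-1})\,s^{d-1}+O(s^{d-2}).
\end{align*}
The terms involving $H'$ cancel in the coefficient of $s^{d-1}$, because $(r+1)\binom e{d-1}=e\binom{e-1}{d-1}$. The error is uniform in $j$, since the nef classes $A_j$ are bounded above by the pullback of a fixed ample class. Letting $j\to\infty$ and using (\ref{lambda}), we get
\begin{equation}\label{siu}
\frac{\vol_W(\xi+sD_Y)}{e!}\geq\frac{v_Y}{d!\,r!}\big(ws^d+d\,m^{r+1}\Psi s^{d-1}\big)+O(s^{d-2}).
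\end{equation}

On the other hand, sections of $k(\xi+sD_Y)$ are sections of $kmD+ksf^*D_Y$. Let $(b,a)$ be the value of such a section. The sheaf $\mc A_k^0$ is a subbundle of $\mc E_{km}$ at $y$. So by (\ref{leading}), $a$ lies in the set $T_k$ of values of its fiber at $y$, which has $(w+o(1))k^r/r!$ elements. By Lemma \ref{propagate}, $b\in k\big(s+m\Phi_+(a/km)\big)\Delta_Y$. Counting lattice points gives
$$
h^0\big(W,k(\xi+sD_Y)\big)\leq\frac{v_Yk^d}{d!}\sum_{a\in T_k}\Big(s+m\Phi_+\big(\tfrac a{km}\big)\Big)^d+o(k^e).
$$
The set $T_k$ lies in a coset of $\Lambda$, so
$$
\sum_{a\in T_k}\Phi_+\big(\tfrac a{km}\big)\leq(km)^r\Big(\int\Phi_++o(1)\Big)=\frac{(km)^r}{r!}\Big(\int_0^\infty\varphi+o(1)\Big).
$$
As $\Phi_+$ is bounded, it follows that
$$
\frac{\vol_W(\xi+sD_Y)}{e!}\leq\frac{v_Y}{d!\,r!}\Big(ws^d+d\,m^{r+1}s^{d-1}\int_0^\infty\varphi\Big)+O(s^{d-2}).
$$
Comparing this with (\ref{siu}) as $s\to\infty$, we obtain $\Psi\leq\int_0^\infty\varphi$.
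\end{proof}

\subsection{Flatness of the direct images}
The following is the remaining ingredient of Theorem \ref{main2}.

\begin{proposition}\label{flat}
Let $\mc F$ be a weakly positive reflexive sheaf on $Y$ with $c_1(\mc F)\cdot\gamma=0$. Then $\mc F|_U$ is a vector bundle with a flat holomorphic connection. The connections can be chosen so that every homomorphism $\mc F_1\otimes\mc F_2\to\mc F_3$ between such sheaves is horizontal on $U$.
\end{proposition}

We will extend $\mc F|_U$ to a numerically flat bundle on a finite cover of a blow-up of $Y$. The extension comes from the next lemma, a form of semistable reduction in geometric invariant theory.

Let $v$ be a discrete valuation of a field $K\supseteq\C$, trivial on $\C$ and with value group $\Z$. Let $E$ be a $K$-vector space of dimension $N$. A basis $e_1,\dots,e_N$ with real weights $\alpha_1,\dots,\alpha_N$ defines a function $w$ on $S^kE$ by
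$$
w\Big(\sum_a c_ae^a\Big)=\min_a\big(v(c_a)+\langle a,\alpha\rangle\big).
$$
It defines one on the powers of $\det E$ in the same way, with $w(e_1\wedge\dots\wedge e_N)=\sum\alpha_j$. Let $I$ be a homogeneous $\mathrm{SL}_N$-invariant polynomial of degree $p$ on $(S^k\C^N)^{\oplus M}$, and let $\mathbf s=(s_1,\dots,s_M)\in(S^kE)^{\oplus M}$. Then $I(\mathbf s)$ is a well-defined element of $(\det E)^{\otimes pk/N}$. If all $w(s_j)\geq0$, then $w(I(\mathbf s))\geq0$.

\begin{lemma}\label{git}
If $s_1,\dots,s_M$ is a basis of $S^kE$, there is a weighted basis of $E$ such that $w(s_j)\geq0$ for all $j$, and $w(I(\mathbf s))=0$ for some invariant $I$ of positive degree.
\end{lemma}

\begin{proof}
Fix $0\neq\omega\in\det E$. We minimize $w(\omega)$ over the weighted bases with all $w(s_j)\geq0$. It is bounded below, since the determinant of $\mathbf s$ is a nonzero invariant. For a fixed basis this is a linear program with integer data, and its optimal value is a rational number whose denominator is bounded in terms of $N$ and $k$. So the minimum over all bases is attained. After rescaling the $e_j$, we may assume that $0\leq\alpha_j<1$.

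Let $z$ be a uniformizer and $\bar K$ the residue field. For $s_j=\sum c_ae^a$, let $\bar s_j\in S^k\bar K^N$ be the reduction of $\sum c_az^{\langle a,\alpha\rangle}e^a$, where we keep only the terms with $v(c_a)+\langle a,\alpha\rangle=0$. Then $w(I(\mathbf s))=0$ if and only if $I(\bar{\mathbf s})\neq0$. Note that $\bar{\mathbf s}\neq0$, since otherwise we could decrease all the weights.

Suppose that $\bar{\mathbf s}$ is unstable. Kempf's optimal destabilizing weighted flag \cite{Ke} is unique. Hence it is defined over $\bar K$, and it is preserved by the diagonal matrix with entries $\exp(2\pi\sqrt{-1}\,\alpha_j)$, which fixes $\bar{\mathbf s}$. So the flag is split by a basis of eigenvectors of this matrix. The change to that basis only mixes vectors of equal weight, and it lifts to a change of the $e_j$ that does not affect $w$.

We may therefore assume that there are numbers $b_j$ with $\sum b_j=0$ and $\langle a,b\rangle>0$ for all monomials $e^a$ occurring in $\bar{\mathbf s}$. Replace $\alpha$ by $\alpha+\eta b$ for a small $\eta>0$. Then $w(\omega)$ is unchanged, and all $w(s_j)$ become positive. Now all the weights can be decreased, which contradicts minimality.
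\end{proof}

The next lemma turns generic generation into a bound on every curve.

\begin{lemma}\label{jets}
Let $C$ be a smooth projective curve in a smooth variety $T$, with conormal bundle $\mc N$. Let $V$ be a vector bundle of rank $N$ on $T$ with $\deg V|_C=0$, and let $L$ be a line bundle. Let $k$ be a multiple of $6N$ and $M=\rank S^kV$. Suppose that the determinant of $s_1,\dots,s_M\in H^0(T,S^kV\otimes L)$ vanishes along $C$ to order at most $Mk\eta$, where $0\leq\eta<(6N)^{-N}$. If $\mu_{\max}(\mc N)\leq b$ and $\deg L|_C\leq k\ell$ with $b,\ell\geq0$, then
$$
\mu_{\min}(V|_C)\geq-(6N)^N(\eta b+\ell).
$$
\end{lemma}

\begin{proof}
We may assume that $u:=-\mu_{\min}(V|_C)>0$. Take $0\to\mc K\to V|_C\to\mc Q\to0$ with $\mc Q$ semistable of slope $-u$. Then $\mu_{\max}(\mc K)\leq(N-1)u$. Put $h=k/(6N)$ and $p=\lfloor(6N)^{N-1}k\eta\rfloor+1$, so that $p\leq h$.

Let $\mc I$ be the ideal of $C$, let $\mc J$ be the kernel of $\Sym V\to\Sym\mc Q$, and set
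$$
\mc B:=\mc I^pS^kV+(\mc J^{2h}\cap S^kV).
$$
The sheaf $(S^kV/\mc B)\otimes L$ has a finite filtration with quotients
$$
S^i\mc N\otimes S^a\mc K\otimes S^{k-a}\mc Q\otimes L\qquad(i<p,\ i+a<2h).
$$
Their slopes are at most $ib+aNu-ku+k\ell\leq(p-1)b-\frac23ku+k\ell$.

Suppose that the last number is negative. Then all $s_j$ are sections of $\mc B\otimes L$. Take a local frame of $V$ adapted to $\mc K$. In each $s_j$, the coefficient of a monomial of degree at most $h$ in the $\mc K$-variables lies in $\mc I^p$. There are at least $\binom{h+N-1}{N-1}\geq(6N)^{1-N}M$ such monomials. So the determinant vanishes to order at least $p(6N)^{1-N}M>Mk\eta$, a contradiction. Hence $\frac23ku\leq(p-1)b+k\ell$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
If $d=1$, then $\mc F$ is nef of degree zero, and Theorem \ref{simpson} applies. Let $d\geq2$ and $N=\rank\mc F$.

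\smallskip
\noindent\emph{Step 1: a family of covers.}
After blowing up centers contained in $Z$, we may assume that $Z$ has simple normal crossings. This does not change $U$. We extend $\mc F|_U$ to a reflexive sheaf on the new $Y$. Choose $H$ sufficiently ample, with all $H-Z_i$ and $H-Z$ very ample. We will use only the following two properties, the first of which comes from Lemma \ref{neg}(a).
\begin{enumerate}
\item[(i)] $c_1(\mc F)$ is numerically a combination of the $Z_i$.
\item[(ii)] For every rational $\eps>0$ and sufficiently divisible $k$, the sheaf $\hat S^k\mc F(k\eps H)$ is generically generated by its sections over $U$.
\end{enumerate}

Take general members $H_0,\dots,H_d\in|H|$ and $B_{i1},\dots,B_{id}\in|H-Z_i|$. Let $Z^+$ be the sum of $Z$ and all these divisors. For $q\geq1$, let $\pi\colon Y_q\to Y$ be the normalized cover obtained by adjoining $q$-th roots of the functions with divisors $H_j-H_0$ and $Z_i+B_{ij}-H_0$. Near any point, these divisors generate the group spanned by the local components of $Z^+$. So $\pi$ is an abelian Galois cover which locally extracts $q$-th roots of the equations of these components. In particular, $Y_q$ is smooth. Its Galois group $G$ has stabilizers of order $q^j$ over points lying on exactly $j$ components.

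Fix an integer $c\geq H^d$ such that $T_Y(-\log Z^+)(cH)$ is globally generated and $cH+\Gamma$ is nef for every component $\Gamma$ of $Z^+$. Let $\delta$ be the inverse of a large integer. The smallness conditions on $\delta$ below depend only on $Y,Z^+,H$ and $N$, and not on $q$.

\smallskip
\noindent\emph{Step 2: an extension with $c_1\equiv0$.}
Put $Q=\delta^{-Nl}$, and choose a rational $\eps$ with $0<\eps\leq\delta/(CQ)$, where $C$ is as in Lemma \ref{neg}(b). Take $k$ sufficiently divisible. By (ii), there are sections $s_1,\dots,s_M$ of $\hat S^k\mc F(k\eps H)$ over $U$ that form a basis at the generic point.

Apply Lemma \ref{git} to $\ord_{Z_i}$, after trivializing $H$ at the generic point of $Z_i$. We get weighted bases $(e_{ij},\alpha_{ij})_{1\leq j\leq N}$, functions $w_i$, and invariants $I_i$. Let $a_i$ be the value of $w_i$ on a local generator of $\det\mc F$, and write
$$
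c_1(\mc F)+\sum a_iZ_i\equiv\sum b_iZ_i.
$$
The section $I_i(\mathbf s)$ is regular on $U$. It satisfies $w_j(I_i(\mathbf s))\geq0$ for all $j$, with equality for $j=i$. So it gives an effective divisor in the class of $\sum b_jZ_j+N\eps H$ that does not contain $Z_i$. By Lemma \ref{neg}(b), $|b_i|\leq CN\eps$ for all $i$.

By Dirichlet's theorem, there are integers $1\leq q\leq Q$ and $n_{ij}$ with $|q\alpha_{ij}-n_{ij}|\leq\delta$. On $Y_q$ put $Z_i'=\frac1q\pi^*Z_i$, $Z'=\sum Z_i'$ and $H'=\pi^*H$. Let $V$ be the reflexive sheaf which equals $\pi^*\mc F$ outside $Z'$ and has the basis $(z^{-n_{ij}}\pi^*e_{ij})_j$ at the generic points of $Z_i'=\{z=0\}$. It is $G$-equivariant.

By construction $c_1(V)\equiv\frac1q\pi^*\zeta$, where $\zeta$ is the class of an integral divisor on $Y$ and
$$
\zeta\equiv\sum_i\Big(qb_i+\sum_j(n_{ij}-q\alpha_{ij})\Big)Z_i.
$$
The coefficients have absolute value at most $2N\delta$. Integral classes form a lattice, so $\zeta\equiv0$ for small $\delta$. Thus $c_1(V)\equiv0$.

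Since $w_i(s_j)\geq0$, the $\pi^*s_j$ are global sections of $\hat S^kV\otimes L$ with $L=\cO(k\eps H'+k\delta Z')$. Put $\theta=2\delta/q$. Then $k\theta H'-L$ is nef. The determinant of these sections has a $G$-invariant divisor, which we write as $\pi^*\Theta$. As $\pi^*\Theta\equiv ML$, we have
\begin{equation}\label{theta}
\Theta\cdot H^{d-1}\leq Mkc\theta.
\end{equation}

\smallskip
\noindent\emph{Step 3: $V$ is $H'$-semistable.}
Let $\mc Q$ be the last Harder--Narasimhan quotient of $V$. It is $G$-equivariant, so $\det\mc Q$ has an invariant rational section. Hence $c_1(\mc Q)\cdot H'^{d-1}/|G|\in\frac1q\Z$. Since $\hat S^k\mc Q\otimes L$ is generically generated, this number is at least $-Nc\theta=-2Nc\delta/q$. For small $\delta$ it is therefore nonnegative, and $V$ is semistable.

\smallskip
\noindent\emph{Step 4: $V$ is almost nef on a surface.}
Let $S\subseteq Y$ be the intersection of $d-2$ general members of $|H|$. Then $S'=\pi^{-1}(S)$ is a smooth surface along which $V$ and $\pi^*\mc F$ are locally free. Let $C'$ be the normalization of an irreducible curve in $S'$, and let $h=H'\cdot C'$. We apply Lemma \ref{jets} with $\ell=\theta h$, distinguishing two cases.

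Suppose that $C'$ lies over a component $\Gamma$ of $Z^+$. Then it is a connected component of the smooth divisor $\frac1q\pi^*\Gamma|_{S'}$, and we take $T=S'$. The conormal bundle has degree at most $b=ch/q$. By (\ref{theta}), we may take $\eta=qc\theta$.

Otherwise $\pi$ is \'etale at the general point of $C'$. Let $T$ be the product of $C'$ with the locally free locus of $V$, and embed $C'$ in $T$ as a graph. The conormal bundle is $\Omega^1_{Y_q}|_{C'}$. It injects into $\pi^*\Omega^1_Y(\log Z^+)|_{C'}$, so we may take $b=ch$. The determinant vanishes along the graph to order equal to the multiplicity of $\Theta$ at a general point of the image of $C'$. By (\ref{theta}), we may take $\eta=c\theta$.

In both cases $\eta\leq2c\delta$ is small and $\eta b=c^2\theta h$. Hence $\mu_{\min}(V|_{C'})\geq-xh$, where $x=(6N)^N(c^2+1)\theta$. This means that the $\Q$-twisted bundle $V|_{S'}\langle xH'\rangle$ is nef. Its Segre number $c_1^2-c_2$ is nonnegative, so
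\begin{equation}\label{c2}
\frac{c_2(V|_{S'})}{|G|}\leq N^2x^2H^d\leq \frac{c'\delta^2}{q^2},
\end{equation}
where $c'$ depends only on $c$ and $N$.

\smallskip
\noindent\emph{Step 5: $V$ is numerically flat.}
We claim that $\ch_2(V|_{S'})/|G|\in\frac1{2q^2}\Z$. For $j\gg0$, the bundle $V|_{S'}$ contains the pullback of $\mc F(-jZ)|_S$, for which the claim is clear. The quotient is filtered by $G$-equivariant sheaves $\mc G$ on the smooth curves $C_i=Z_i'\cap S'$. Such a sheaf contributes $\deg\mc G-\frac12C_i^2\rank\mc G$ to $\ch_2$, and $C_i^2\in\frac{|G|}{q^2}\Z$.

The inertia group of $C_i$ is cyclic and acts faithfully on the normal bundle. After decomposing $\mc G$ into eigensheaves and twisting by powers of $\cO(C_i)$, we may assume that it acts trivially on $\mc G$. Then $\mc G$ has an invariant rational basis, so $\deg\mc G$ is an integral combination of sizes of orbits. These sizes are multiples of $|G|/q^2$. This proves the claim.

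For small $\delta$, the claim and (\ref{c2}) give $c_2(V)\cdot H'^{d-2}\leq0$. Step 3 and Bogomolov's inequality give equality. By Theorem \ref{simpson}, $V$ is a numerically flat vector bundle.

\smallskip
\noindent\emph{Step 6: descent.}
Since $\pi$ is faithfully flat, $\mc F|_U$ is locally free. The canonical connection of $V$ is $G$-invariant. In a local frame of $\mc F|_U$, its matrix consists of invariant holomorphic $1$-forms, and these descend to holomorphic forms on $U$. So $\mc F|_U$ gets a flat connection.

Finally, consider a nonzero homomorphism $\mc F_1\otimes\mc F_2\to\mc F_3$. Pull the three extensions back to bundles $V_1,V_2,V_3$ on a common $Y_q$. We obtain an invariant section over $\pi^{-1}(U)$ of the numerically flat bundle $\mc H=\mc Hom(V_1\otimes V_2,V_3)$. Let $-qb_i$ be its order along $Z_i'$, and put $P=\sum b_iZ_i$. The induced map $\mc H^\vee\to\cO(\pi^*P)$ is surjective at the generic points of $Z'$.

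As $\mc H^\vee$ is nef, $S^k\mc H^\vee(k\eps H')$ is globally generated for every rational $\eps>0$ and sufficiently divisible $k$. So the class of $P+\eps H$ contains an effective divisor containing no $Z_i$. By Lemma \ref{neg}(b), $P=0$. Thus the section is regular on $Y_q$, and it is horizontal by Theorem \ref{simpson}.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $D=f^*D_Y+R$, that these divisors are Cartier, and that every $\mc R_m$ is reflexive and weakly positive. Then $\mc E_m=\mc R_m(mD_Y)$.

Let $0\neq u\in H^0(F,mR|_F)$ and $a>0$. By reflexivity, multiplication extends to a map $\hat S^{ak}\mc R_m\to\mc R_{akm}$. By weak positivity, $u^{ak}$ therefore extends to a section of $akmR+kf^*H$ for some $k$. Given $t<1$, take $a$ so large that $am(1-t)D_Y-H$ is big. Then a power of $u$ extends to a section of a multiple of $D-tf^*D_Y$. So Theorem \ref{main1} applies, and
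$$
\Delta_t=\Delta_{F_\bullet}(R|_F),\qquad\varphi(t)=\psi(t)=\Ivol(R|_F)\qquad(t<1).
$$
This gives (\ref{prod}). By (\ref{incl}), it also gives $\Delta_{X_\bullet}(D)\supseteq\Delta_Y\times\Delta_{F_\bullet}(R|_F)$. The volumes of these two convex bodies are the two sides of (\ref{prod}). Hence $(1)\Leftrightarrow(2)$.

\smallskip
\noindent$(1)\Rightarrow(3)$:
Equality in (\ref{prod}) forces $\varphi=0$ on $(1,\infty)$, and it forces the lower bound of Theorem \ref{main1} to be attained. So $\psi=0$ on $(1,\infty)$. Suppose that $\mc E_m^t\neq0$ for some $m$ and some $t>1$. Choose $t'<1$ with $t+t'>2$. By (\ref{mult}), $\rank\mc E_{2km}^{(t+t')/2}\geq\rank\mc E_{km}^{t'}$ for all $k$. Thus $\psi(\frac{t+t'}2)\geq2^{-r}\psi(t')>0$, a contradiction. Hence all slopes of $\mc R_m$ are nonpositive. As $c_1(\mc R_m)$ is pseudoeffective, we get $c_1(\mc R_m)\cdot\gamma=0$. Now apply Lemma \ref{neg}(a).

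\smallskip
\noindent$(3)\Rightarrow(1)$:
By (P2), $\mc R_m$ has degree zero. Its quotients have nonnegative degree by weak positivity, so it is $\gamma$-semistable. Thus $\psi=0$ on $(1,\infty)$, and the upper bound of Theorem \ref{main1} gives (1).

\smallskip
\noindent$(3)\Leftrightarrow(4)$:
Proposition \ref{flat} shows that (3) implies (4). Conversely, if $\mc R_m|_U$ is flat, then $c_1(\mc R_m)$ lies in the kernel of $H^2(Y,\R)\to H^2(U,\R)$. This kernel is spanned by the classes of the $Z_i$.

\smallskip
Finally, assume (4) and let $D$ be big. Take a multiple $m$ of $m_0$ such that the sections of $mR|_F$ map $F$ birationally onto a projective variety $F_m$. Then $X$ is birational over $Y$ to the subvariety $X_m\subseteq\P(\mc R_m|_U)$ defined by the kernels of the maps $S^k\mc R_m\to\mc R_{km}$. Parallel transport preserves these kernels, so every fiber of $X_m\to U$ is projectively equivalent to $F_m$. The scheme of such projective equivalences is of finite type over $U$ and surjects onto it. It therefore has a multisection, over which $X_m$ becomes a product. Hence $f$ is birationally isotrivial.
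\end{proof}

\begin{proof}[Proof of Corollary \ref{log}]
For a vertical prime divisor $P\subset X$, write $\ord_P|_{\C(Y)}=m_P\ord_{\Gamma_P}$, where $\Gamma_P$ is a prime divisor over $Y$. For all but finitely many $P$, we have $m_P=1$ and $\Gamma_P$ is a divisor on $Y$. Choose a finite Galois extension of $\C(Y)$ whose ramification index over each $\Gamma_P$ is divisible by $m_P$. Let $\pi\colon Y'\to Y$ be a smooth projective model of it on which all valuations over the $\Gamma_P$ appear as divisors.

Let $\rho\colon X''\to X$ be the normalization of $X$ in $\C(X)\otimes_{\C(Y)}\C(Y')$, so $\deg\rho=\deg\pi$. Take a log resolution $X'\to X''$ with a morphism $f'\colon X'\to Y'$. Let $B'$ be the horizontal part of the sum of the strict transform of $\rho^*B$ and the reduced exceptional divisor. Then $(X',B')$ is log canonical, and its general fiber has the same log canonical ring as $(F,B|_F)$.

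By \cite[Theorem 1.1]{Fuj}, the sheaves $f'_*\cO_{X'}(m(K_{X'/Y'}+B'))$ are weakly positive for sufficiently divisible $m$. By \cite[III.5.10]{N}, there is an effective divisor $\Xi$, whose image in $Y'$ has codimension at least two, such that their double duals are the sheaves $f'_*\cO_{X'}(mR')$ with $R'=K_{X'/Y'}+B'+\Xi$. Thus Theorem \ref{main2} applies to
$$
D':=f'^*\pi^*(K_Y+B_Y)+R'.
$$

Choose the canonical divisors by pulling back rational top forms from $X$ and $Y$. We claim that the pushforward of $D'$ to $X''$ is at most $\rho^*(K_X+B)$. The horizontal parts agree. Let $P''\subset X''$ lie over a vertical $P$, with ramification index $e$. It dominates a divisor $\Gamma'\subset Y'$ over $\Gamma_P$, so it is not a component of $\Xi$. By Abhyankar's lemma, it has multiplicity one over $\Gamma'$, and so $\Gamma'$ has ramification index $em_P$ over $\Gamma_P$. The coefficient of $P''$ in $D'-\rho^*(K_X+B)$ is therefore
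$$
\big(eA_{X,B}(\ord_P)-1\big)-\big(em_PA_{Y,B_Y}(\ord_{\Gamma_P})-1\big).
$$
This is nonpositive by (\ref{compat}), which proves the claim. Hence
$$
\deg\pi\cdot\frac{\vol_X(K_X+B)}{\dim X!}\geq\frac{\vol_{X'}(D')}{\dim X!}\geq\deg\pi\cdot\frac{\vol_Y(K_Y+B_Y)}{\dim Y!}\cdot\frac{\vol_F(K_F+B|_F)}{\dim F!}.
$$
If the outer terms are equal, then $f'$ is birationally isotrivial by Theorem \ref{main2}, and so is $f$.
\end{proof}

\section{Examples}\label{examples}

We begin by comparing Theorem \ref{main1} with (\ref{old}). In this section $H$ is a hyperplane.

\begin{example}\label{ex-sharp}
Let $X=\P(\cO\oplus\cO(1))$ over $Y=\P^d$, let $D$ be the tautological divisor, and let $D_Y=H$. Then $X$ is the blow-up of $\P^{d+1}$ at a point, and $R\sim D-f^*H$ is the exceptional divisor. So $\vol^+_{X|F}(R)=0$. On the other hand $\mc E_m=\bigoplus_{j=0}^m\cO(j)$, and $\varphi(t)=\psi(t)=\max(1-t,0)$ for $t\geq 0$. Both bounds of Theorem \ref{main1} give the exact value $\vol_X(D)=1$.
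\end{example}

The next two examples show that neither hypothesis on $\mc R_m$ in Theorem \ref{main2} can be dropped.

\begin{example}\label{ex-refl}
Let $X$ be the blow-up of $\P^2\times\P^1$ at a point $(p,p')$, with exceptional divisor $E$. Let $f\colon X\to\P^2$ be the projection, and let $R$ be the strict transform of $\P^2\times\{p'\}$. Then $f_*\cO_X(mR)\cong\bigoplus_{j=0}^m\mathfrak m_p^j$ has trivial double dual, so it is weakly positive. The divisor $D=f^*H+R\sim\cO(1,1)-E$ is base point free with $D^3=2$. Hence
$$
\frac{\vol_X(D)}{3!}=\frac13<\frac12=\frac{\vol_{\P^2}(H)}{2!}\cdot\vol_F(R|_F).
$$
So the second assertion of \cite[Theorem 1.1]{CJPW} needs a hypothesis such as reflexivity. The reason is that weak positivity of a torsion-free sheaf need not survive birational pullback.
\end{example}

\begin{example}\label{ex-k3}
As in \cite[\S4]{CJPW}, let $X$ be a K3 surface with two distinct elliptic fibrations $f_1,f_2$, with fibers $F_1,F_2$, and assume that $f_1$ is not isotrivial. For $f=f_1$, $R=F_2$ and $D=F_1+F_2$, equality holds in (\ref{prod}). The bundle $f_{1*}\cO_X(mF_2)$ on $\P^1$ has rank $mF_1\cdot F_2\geq2m$, but it has only $m+1$ independent sections. For $m\geq2$ it thus has a summand of negative degree, and it is not weakly positive.
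\end{example}

Condition (4) of Theorem \ref{main2} can be neither weakened to isotriviality nor strengthened to flatness on all of $Y$.

\begin{example}\label{ex-iso}
Let $C\to Y$ be a ramified double cover of a curve of genus at least two, and let $F$ be a curve of genus three with a free involution. The diagonal quotient $X=(C\times F)/(\Z/2)$ is smooth with $K_X$ ample, and $X\to Y$ is isotrivial. However,
$$
\frac{K_X^2}{2}=\frac{\deg K_C\cdot\deg K_F}{2}>\deg K_Y\cdot\deg K_F.
$$
\end{example}

\begin{example}\label{ex-kummer}
Let $Y$ be the Kummer surface of an abelian surface $A$, and let $D_Y$ be the pullback of an ample divisor on $A/{\pm1}$. Then $Z$ is the sum of the sixteen exceptional curves, and $Z\sim2L$ for a Cartier divisor $L$. Let $R$ be the tautological divisor on $X=\P(\cO_Y\oplus\cO_Y(L))$. The sheaves $\mc R_m=\bigoplus_{j=0}^m\cO_Y(jL)$ are weakly positive and satisfy condition (3). So equality holds in (\ref{prod}). They are not flat on $Y$, since $c_1(\mc R_m)\not\equiv0$.
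\end{example}

Finally, one might hope to bound the excess in (\ref{prod}) from below by a positive function of the classes $c_1(\mc R_m)$ whenever (3) fails. This is impossible, even for Cartier divisors on $\P^1$-bundles over a fixed polarized base.

\begin{example}\label{ex-nogap}
Let $\Gamma\subset\P^2$ be a line, and let $\Sigma\subset\Gamma\times\P^1$ be the graph of a map of degree $e\geq2$. Let $\mc I_\Sigma$ be its ideal in $\P^2\times\P^1$, and let $V$ be the direct image of $\mc I_\Sigma(1,1)$ on $\P^2$. Then $V$ is a vector bundle of rank two which contains $\cO^{\oplus2}$, and $c_1(V)=H$. Take $X=\P(V)$ with tautological divisor $R$, and put $D=f^*H+R$. The sheaves $\mc R_m=S^mV$ are weakly positive. Their first Chern classes are ample and do not depend on $e$. By Theorem \ref{main2}, $\vol_X(D)>3$.

Sections of $mD$ are sections of $\cO(2m,m)$ on $\P^2\times\P^1$ that vanish to order $m$ along $\Sigma$. Suppose that such a section vanishes to order exactly $j<m$ along $\Gamma\times\P^1$. Its leading term is a section of $\cO(2m-j,m)$ on $\Gamma\times\P^1$ that vanishes to order at least $m-j$ along the curve $\Sigma$ of bidegree $(e,1)$. Hence $e(m-j)\leq2m-j$, that is, $2m-j\leq me/(e-1)$. It follows that
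$$
3<\vol_X(D)\leq3\Big(\frac e{e-1}\Big)^2,
$$
and the excess tends to zero as $e\to\infty$.
\end{example}

\begin{thebibliography}{CJPW}

\bibitem[BC]{BC} S. Boucksom and H. Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. \textbf{147} (2011), 1205--1229.

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre, and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009), 279--308.

\bibitem[Ca]{Cao} J. Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 1137--1154.

\bibitem[CDM]{CDM} J. Cao, Y. Deng, and S. Matsumura, \emph{A flatness criterion for pseudo-effective sheaves on compact K\"ahler spaces}, arXiv:2609.05154.

\bibitem[Ch]{Ch} H. Chen, \emph{Computing the volume function on a projective bundle over a curve}, RIMS K\^oky\^uroku \textbf{1745} (2011), 169--182.

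\bibitem[CJPW]{CJPW} S. R. Choi, S.-J. Jung, J. Park, and J. Won, \emph{A product formula for volumes of divisors via Okounkov bodies}, arXiv:1806.05365.

\bibitem[CP]{CP} S. R. Choi and J. Park, \emph{On subadditivity of Okounkov bodies for algebraic fiber spaces}, arXiv:2111.01386.

\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell, and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[F]{Fuj} O. Fujino, \emph{Notes on the weak positivity theorems}, in Algebraic varieties and automorphism groups, Adv. Stud. Pure Math. \textbf{75} (2017), 73--118.

\bibitem[GKP]{GKP} D. Greb, S. Kebekus, and T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem[HIM]{HIM} G. Hosono, M. Iwai, and S. Matsumura, \emph{On projective manifolds with pseudo-effective tangent bundle}, arXiv:1908.06421.

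\bibitem[J]{J} S. Jinnouchi, \emph{The Kobayashi--Hitchin correspondence for nef and big classes}, arXiv:2603.10312.

\bibitem[KK]{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem[Ka]{K} Y. Kawamata, \emph{A product formula for volumes of varieties}, arXiv:0704.1014.

\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[Lan]{L} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004), 571--586.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

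\bibitem[N]{N} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[S]{S} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem[W]{W} X. Wu, \emph{Pseudo-effective and numerically flat reflexive sheaves}, arXiv:2004.14676.

\bibitem[Y]{Y} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.

\end{thebibliography}

\end{document}
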